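\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title{Symplectic Automorphisms of Singular Cubic Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite groups that occur as the symplectic automorphism group of a complex cubic fourfold, with no hypothesis on the singularities. There are exactly $61$: the $34$ groups found by Laza and Zheng in the smooth case, and $27$ others, for which we give equations. A stable cubic fourfold can always be smoothed without changing its symplectic group. On the compact moduli space, exactly $8$ infinite groups occur besides the $34$.
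\end{abstract}

\maketitle

\section{Introduction}
If $X\subset\PP^5$ is a smooth complex cubic fourfold, then $H^{3,1}(X)$ is a line, and an automorphism acting trivially on it is called symplectic. Such automorphisms resemble the symplectic automorphisms of $K3$ surfaces, whose finite groups were classified by Mukai \cite{Muk}. Following work of Fu \cite{Fu} on elements of prime-power order, Laza and Zheng \cite[Theorem 1.2]{LZ} proved that exactly $34$ groups occur as the symplectic automorphism group $\Aut^s(X)$. Their proof uses the Torelli theorem to pass to the Leech lattice. The smooth case has since been completed. Koike \cite{Koi} found the equations for the $34$ groups, Yang--Yu--Zhu \cite{YYZ} found the maximal groups acting faithfully, and Fu--Wang--Zheng \cite{FWZ} classified the full automorphism groups.

Less is known about singular cubic fourfolds. They form the boundary of the GIT moduli space \cite{Laz09}, which is also the K-moduli space \cite{Liu}. Connected stabilizers and slices at the boundary are studied in \cite{Laz09,Laz10,Si}. Degenerations within families of smooth symmetric cubics are studied in \cite{YZ,HLWZ}, and \cite[\S5.4]{LZ} smooths equivariantly the degenerate cubics attached to $K3$ surfaces of degree $2$ and $6$. For singular cubic threefolds, see \cite{Avi,CMTZ}.

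Here we remove the smoothness hypothesis from the theorem of Laza and Zheng. Let $X=V(F)$, where $F$ is any nonzero cubic form in six variables, and let $\Omega$ be the standard projective volume form. We call a projective automorphism of $X$ \emph{symplectic} if it fixes $\Omega/F^2$. For smooth $X$, the residue of this form spans $H^{3,1}(X)$, so the two definitions agree. Equivalently,
\[
\Aut^s(X)=\Gamma_F/\mu_3,\qquad \Gamma_F=\{g\in\SL_6(\CC): gF=F\}.
\]

\begin{notation}
We follow the group notation of \cite{LZ}. Thus $n$ is a cyclic group and $N:Q$ a semidirect product, while $D_n$ and $Q_n$ are dihedral and dicyclic of order $n$. In $2^2:4$ the generator of $4$ interchanges two generators of $2^2$. The group $4\circ D_8$ is the central product. We write $3:D_8$ for $(3\times2^2):2$, where $2$ acts nontrivially on both factors. In coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ we put
\[
F_\zeta=x_1x_2x_3+y_1y_2y_3,\qquad v_0=(x_1^2+x_2^2)y_3+(y_1^2+y_2^2)x_3,
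\]
\[
\sigma=(x_1\,y_1\,x_2\,y_2)(x_3\,y_3),\qquad \iota=\sigma^2,\qquad \rho=(y_1\,y_2\,y_3).
\]
Let $T\cong(\CC^*)^4$ be the diagonal torus fixing $F_\zeta$. The groups $3^3:4$ and $3^3:S_3$ are the extensions of $T[3]/\mu_3$ by the permutation groups $\langle\sigma\rangle$ and $\langle\rho,\iota\rangle$.
\end{notation}

\begin{thm}\label{main}
A finite group $G$ is isomorphic to $\Aut^s(X)$ for some cubic fourfold $X=V(F)$, with arbitrary singularities, if and only if it is one of the following $61$ groups.
\begin{enumerate}
\item The $34$ groups of \cite{LZ}, which occur for smooth $X$: $1$, $2$, $3$, $4$, $2^2$, $S_3$, $D_8$, $Q_8$, $D_{10}$, $D_{12}$, $A_4$, $\mathrm{QD}_{16}$, $A_{3,3}$, $\mathrm{Hol}(5)$, $F_{21}$, $S_4$, $3^2:4$, $S_{3,3}$, $T_{48}$, $A_5$, $A_{4,3}$, $M_9$, $N_{72}$, $S_5$, $L_2(7)$, $A_6$, $A_{3,5}$, $3^{1+4}:2$, $L_2(11)$, $M_{10}$, $3^{1+4}:2.2$, $3^{1+4}:2.2^2$, $A_7$, $3^4:A_6$.

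\item Twenty groups which occur for $F=F_\zeta+\varepsilon v$, with $\varepsilon\neq0$ small:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l||c|l}
G&v&G&v\\ \hline
5&x_1^3+x_1^2y_2+x_2^2y_1+y_1^2x_3&2\times6&x_1^3+x_2^3+y_1^2x_1+y_2^2x_3\\
6&x_1^3+x_2^3+x_1^2y_2+y_1^2x_1&3\times6&x_1^3+x_2^3+y_1^3+y_2^2x_1\\
7&x_1^2y_1+y_1^2x_2+x_2^2y_2+y_2^2x_3&2^3&v_0+x_3^3+x_3^2y_3\\
8&x_1^3+(x_2^2+x_3^2)y_1+y_2^2x_2&2^2:4&v_0+y_3^3\\
9&x_1^3+y_1^3+x_2^2y_3+y_2^2x_3&4\circ D_8&(x_1^2+x_2^2)(y_1+y_2)+y_3^3\\
10&x_1^3+y_2^2x_1+x_2^2y_1+y_1^2x_3&Q_{20}&x_3^2(y_1+y_2)+y_3^2(x_1+x_2)\\
12&x_1^3+(x_2^2+x_3^2)y_1+y_2^3&3:D_8&x_1^3+x_2^3+y_1^2x_1+y_2^2x_2\\
15&x_1^3+y_2^3+x_2^2y_1+y_1^2x_3&3\times A_4&x_2^3+x_1(y_1^2+y_2^2+y_3^2)\\
2\times4&x_1^3+(x_2^2+x_3^2)y_1+y_2^2x_1&3^3:4&x_1^3+x_2^3+y_1^3+y_2^3\\
3^2&x_1^3+x_2^3+y_1^3+x_1^2y_2&3^3:S_3&x_1^3+x_2^3+y_1^3+y_2^3+y_3^3
\end{array}
\]

\item Seven groups which occur for unstable $F$:
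\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
G&F\\ \hline
11&x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_6^3\\
Q_{12}&x_1^2x_2+x_2^2x_3+x_1x_3x_4+x_5^3+x_6^3\\
5\times S_3&x_1^2x_2+x_2^2x_3+x_3^2x_4+x_5^3+x_6^3\\
3\times S_3,\quad 3^{1+2}:2,\quad 3^{1+2}:4,\quad 3^3:S_4&x_1^2x_2+x_3^3+f(x_4,x_5,x_6)
\end{array}
\]
In the last line, the plane cubic $f$ is respectively irreducible nodal, general, smooth with $j=1728$, and smooth with $j=0$.
\end{enumerate}
\end{thm}

\begin{rmk}
The list contains all $24$ groups of order at most $12$. Some new groups are not even subgroups of those in (1), namely $2^2:4$, $4\circ D_8$, $Q_{20}$ and $5\times S_3$, among others. Indeed, the groups in (1) have no element of order $10$, and their only subgroup of order $16$ is $\mathrm{QD}_{16}$.
\end{rmk}

None of the $27$ new groups occurs for a closed orbit. In other words, they are invisible on the compact moduli space, where the answer is as follows.

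\begin{thm}\label{poly}
Let $X=V(F)$ be a polystable cubic fourfold.
\begin{enumerate}
\item If $X$ is stable, for instance if it has ADE singularities, then $X$ is a limit of smooth cubics $X'$ with $\Aut^s(X')=\Aut^s(X)$ inside $\PGL_6$. In particular $\Aut^s(X)$ is one of the $34$ groups.
\item Otherwise $\Aut^s(X)$ is one of the following $8$ groups, all of which occur. The labels are those of the strata in \cite{Laz09,Laz10}.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\alpha&\beta&\gamma&\delta&\tau&\chi&\zeta&\omega\\ \hline
\CC^*.4^2&\CC^*:2&\CC^*.2^2&(\CC^*)^2.(3^3:2)&(\CC^*)^2:S_3&\PGL_2&(\CC^*)^4:(3^2:4)&\PGL_3
\end{array}
\]
\end{enumerate}
\end{thm}

The period map is not available for arbitrary cubics, and we use invariant theory in its place. For stable cubics we reduce to \cite{LZ}. The main observation is that the symplectic condition makes the local Hessian of a singularity an invariant deformation direction. For strictly semistable cubics, Luna's slice theorem reduces nearly everything to one monomial representation of dimension $24$, the slice at $F_\zeta$. For unstable cubics, Kempf's theorem gives a destabilizing one-parameter subgroup commuting with $\Gamma_F$. This limits the terms of $F$, while finiteness of $\Gamma_F$ forces enough terms to occur. We do not classify the infinite groups of non-polystable cubics.

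\subsection*{Structure of the paper}
Section \ref{s2} collects the tools. Sections \ref{s3} and \ref{s4} prove the two parts of Theorem \ref{poly}. Sections \ref{s5} and \ref{s6} bound the groups in the strictly semistable and unstable cases. The examples are verified in Section \ref{s7}.

\section{Automorphisms and stability}\label{s2}
Let $V$ be the space of linear forms and $W=\Sym^3V$. Forms are \emph{equivalent} if they lie in the same $\GL(V)$-orbit. Stability refers to $\SL(V)$. We call a group \emph{admissible} if it is listed in Theorem \ref{main}, and \emph{small} if its order is at most $12$. Small groups are admissible.

\subsection{Results from invariant theory}

\begin{thm}[Kempf \cite{Kem}]\label{kempf}
Let a connected reductive group act linearly, and let $v\ne0$ be a vector with $0$ in its orbit closure. Every finite subgroup preserving $\CC v$ commutes with a one-parameter subgroup for which all weights of $v$ are positive.
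\end{thm}

Kempf places the subgroup in the optimal parabolic; being finite, it lies in a Levi factor.

\begin{thm}[Luna \cite{Lun}]\label{luna}
Let $F_0$ be polystable, so that $H=\Gamma_{F_0}$ is reductive. Choose $H$-stable complements $N$ to $\mathfrak{gl}(V)F_0$ in $W$, and $\mathfrak m$ to $\mathrm{Lie}\,H$ in $\mathfrak{gl}(V)$. Then $(\xi,v)\mapsto\exp(\xi)(F_0+v)$ is an $H$-equivariant local isomorphism $\mathfrak m\times N\to W$ at $0$. For small $v$, the group $\Gamma_{F_0+v}$ equals the stabilizer $H_v$, and $F_0+v$ is polystable if and only if $Hv$ is closed.
\end{thm}

\begin{thm}[{Laza \cite[Theorems 1.1, 1.2, Proposition 2.6, Lemma 4.1]{Laz09}}]\label{laza}\
\begin{enumerate}
\item A cubic fourfold with isolated singularities is stable if and only if they are of type ADE. A stable cubic is not singular along a curve contained in a $\PP^3$.
\item A stable cubic with non-isolated singularities is a limit of cubics singular along a rational normal quartic, or of cubics singular along an elliptic sextic.
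\item A polystable form which is not stable is equivalent to a form fixed by one of the one-parameter subgroups with weights
\[
\lambda_\alpha=(2,2,-1,-1,-1,-1),\qquad \lambda_\beta=(2,1,0,0,-1,-2),
\]
\[
\lambda_\gamma=(4,1,1,-2,-2,-2),\qquad \lambda_\delta=(2,0,0,0,-1,-1).
\]
The general form of each type is polystable. The four types have $1,3,2,1$ moduli respectively.
\end{enumerate}
\end{thm}

\subsection{Two elementary lemmas}

\begin{lem}\label{inf}
The group $\Gamma_F$ is infinite in each of the following cases.
\begin{enumerate}
\item[(a)] Some coordinate does not occur in $F$.
\item[(b)] $F=lq+g$, where $q$ is a quadric, and two coordinates $u,v$ occur neither in the linear form $l$ nor in $g$.
\item[(c)] The stabilizer of $F$ in $\GL(V)$ has dimension at least $2$. This holds if $F=f(x_1,\dots,x_4)+g(x_5,x_6)$ with $f\in(x_1,x_2)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Case (a) is clear. In (b), the linear vector field $q_v\partial_u-q_u\partial_v$ is traceless and kills $F$; if it vanishes, (a) applies. In (c), the first claim is clear. For the second, a $12$-dimensional parabolic subgroup of $\GL_4$ acts on the $10$-dimensional space of such $f$.
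\end{proof}

By a theorem of Harrison \cite{Har}, a cubic form which is not a cone is uniquely a sum of indecomposable forms in independent sets of variables. Its stabilizer therefore permutes the summands. We also recall the automorphism groups of smooth cubic surfaces \cite[\S9.5]{Dol}:
\[
1,\quad 2,\quad 2^2,\quad 4,\quad S_3,\quad 8,\quad D_{12},\quad S_4,\quad 3^{1+2}:2,\quad 3^{1+2}:4,\quad S_5,\quad 3^3:S_4.
\]
All are admissible. Only the last two, for the Clebsch and Fermat surfaces, act irreducibly on $\PP^3$.

\begin{lem}\label{surf}
Let $F=y^2z+f(x_1,\dots,x_4)$, where the cubic surface $V(f)$ has finite automorphism group. Then $\Gamma_F/\mu_3\cong\Aut(V(f))$.
\end{lem}
\begin{proof}
The stabilizer of $F$ in $\GL(V)$ is the product of that of $f$ and the group $\{\diag(t,t^{-2})\}$. The determinant maps the latter isomorphically onto $\CC^*$.
\end{proof}

\section{The stable case}\label{s3}
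Let $X=V(F)$ be stable, $\Gamma=\Gamma_F$ and $G=\Gamma/\mu_3$. By Theorem \ref{luna}, every $F'\in W^\Gamma$ near $F$ has $\Gamma_{F'}=\Gamma$. So Theorem \ref{poly}(1) follows once we know that $\Gamma$ fixes some smooth form. This is proved in Propositions \ref{ade} and \ref{noniso}.

\subsection{Isolated singularities}

\begin{prop}\label{ade}
If $X$ has ADE singularities, then $\Gamma$ fixes a smooth form.
\end{prop}
\begin{proof}
Among the $\Gamma$-invariant forms with at most ADE singularities, choose $F'$ with least total Tjurina number. Let $Z$ be the scheme defined by its partial derivatives, and suppose $Z\neq\emptyset$.

The restriction $W\to H^0(\cO_Z(3))$ is surjective. This is due to du Plessis and Wall (see \cite{dPW}), and here is a proof. The Koszul complex $K_i=\cO(3-2i)^{\oplus\binom6i}$ of the partials has finitely supported homology, so its hypercohomology in degree $0$ is $H^0(\cO_Z(3))$. Only $H^0(K_0)=W$ and the cokernel of $H^5(K_6)\to H^5(K_5)$ can contribute. The latter map is dual to $\mathfrak{gl}(V)\to W$, $\xi\mapsto\xi F'$, which is injective because $F'$ is stable.

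Let $p\in Z$. Its stabilizer $\Gamma_p$ acts linearly on a chart $x_0\neq0$ centred at $p$. Let $\nu$ be the character of $x_0$. The local equation $f=F'/x_0^3$ has character $\nu^{-3}$. Since $\Gamma\subset\SL(V)$, the determinant on the five affine coordinates is $\nu^{-6}$. Hence the Hessian determinant of $f$ has character $\nu^{-15}\nu^{12}=\nu^{-3}$, and $x_0^3\,\mathrm{Hess}(f)$ is $\Gamma_p$-invariant. It is nonzero in $\cO_{Z,p}(3)$, since the Hessian spans the socle of the Milnor algebra, which here equals the Tjurina algebra.

Sum over the orbit of $p$ and lift to $F''\in W^\Gamma$. The family $F'+tF''$ leaves the origin of the miniversal base of the singularity at $p$. For an ADE singularity, all other fibres have ADE singularities of smaller total Tjurina number. This contradicts the choice of $F'$.
\end{proof}

\subsection{Non-isolated singularities}
Given a cubic form and a parametrized curve $c(t)$ spanning the ambient space, let $P(t_1,t_2,t_3)$ be the polarization of the form evaluated at $c(t_1),c(t_2),c(t_3)$. The cubic is singular along the curve if and only if $P(t,t,s)=0$. By symmetry, this means that $P$ is divisible by $\Delta^2$, where $\Delta=\prod_{i<j}(t_i-t_j)$. In particular, only one cubic in $\PP^4$ is singular along a rational normal quartic, namely its secant variety $V(J)$.

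\begin{lem}\label{curve}
If $X$ has non-isolated singularities, then its singular locus has exactly one component $C$ of positive dimension. It is a rational normal quartic, or an integral sextic of arithmetic genus $1$ spanning $\PP^5$.
\end{lem}
\begin{proof}
By Theorem \ref{laza}(1), $X$ is integral, and an irreducible curve $C$ in its singular locus spans at least a hyperplane. Suppose that it spans a hyperplane $\Pi$. Then $X\cap\Pi$ is integral. Its general hyperplane section is an integral cubic surface with $\deg C$ singular points spanning $\PP^3$. Such a surface is normal, so $\deg C=4$ and $X\cap\Pi$ is the secant variety of $C$. It follows that a surface in the singular locus would be a quartic spanning $\PP^5$. Such a surface contains a line or a conic, so there is none.

Let $C$ be a union of one or two curves in the singular locus, and $\Pi$ a general hyperplane. The points of $C\cap\Pi$ are in linearly general position. Indeed, their monodromy group is the product of the symmetric groups of the components. Moreover five general points of $C$, at most four on any quartic component, span a hyperplane, which is general by a dimension count. Here we use that two quartic components have different spans.

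Seven points in linearly general position in $\PP^4$ lie on a rational normal curve. It is classical that a cubic singular at these points is singular along the curve. To see this, note that $P(t,t,t)$ has degree $12$ and seven double zeros, so it vanishes. Then $P(t,t,s)$, of degree $8$ in $t$, has seven zeros and a double zero at $t=s$. Since $X\cap\Pi$ has isolated singularities, we conclude that $\deg C\le6$. So there is only one curve.

By Theorem \ref{laza}(2), $C$ supports a flat limit of rational quartics or of elliptic sextics. As $\deg C\geq4$, the limit is generically reduced. In the second case $p_a(C)\ge1$, and equality holds by Castelnuovo's bound.
\end{proof}

\begin{prop}\label{noniso}
If $X$ has non-isolated singularities, then $\Gamma$ fixes a smooth form.
\end{prop}
\begin{proof}
The group $\Gamma$ preserves $C$. Suppose first that $C$ is a quartic. Then $V=\Sym^4\CC^2\oplus\CC x$ equivariantly, and $F=J+xQ+x^2L+cx^3$ with $Q$ vanishing on $C$. An element of $\Gamma$ acts on $\Sym^4\CC^2$ by an element of $\PGL_2$ times a cube root of unity. The determinant condition makes it act on $x$ by the same root. Hence $\Gamma=\mu_3\times G$, with $G\subset\PGL_2$ fixing $x$.

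The quadrics through $C$ form the representation $\Sym^4\CC^2\oplus\CC$. So $G$ is the common stabilizer of two binary quartics. An element of order at least $3$ fixes only those quartics that are fixed by a torus containing it. Since $G$ is finite, $G\subset2^2$. In suitable coordinates this group fixes the smooth form $\sum_{i=1}^3(x_i^3+x_iy_i^2)$.

Now let $C$ be a sextic. Choose a smooth point $o$ with $\cO_C(1)=\cO(6o)$, and a Weierstrass equation $y^2=x^3+ax+b$. Then $V=\langle1,x,y,x^2,xy,x^3\rangle$, with weights $0,2,3,4,5,6$. Let $I$ be the space of cubics singular along $C$.

The part of highest weight of an element of $I$ is singular along the cuspidal curve $(1,t^2,\dots,t^6)$. For such a form, $P=\Delta^2R$, where $R$ has degree at most $2$ in the elementary symmetric functions $e_1,e_2,e_3$. Also $P$ has no term linear in $t_1$, which says that $t_2t_3\,\partial_1R=2(t_2+t_3)R$ at $t_1=0$. Checking each weight, the solutions are spanned by $e_2^2$ and $e_3^2$. Thus $\dim I\le2$, and the possible leading terms have weights $10$ and $12$. An automorphism of $(C,o)$ acts on $V$ by $\eta^{\mathrm{weight}}$ for some $\eta$. It has determinant $\eta^{20}$, and its eigenvalues on $I$ are among $\eta^{10},\eta^{12}$.

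Taking $\eta=-1$, we see that $\Gamma$ contains the inversion at every such point $o$. These inversions generate a subgroup $G'\subset G$, equal to $A_{3,3}$, $S_3$ or $2$ according as $C$ is smooth, nodal or cuspidal. We claim that $G=G'$.

In the cuspidal case $\Aut(C,\cO(1))=\CC^*$, and $F$ involves both weights by stability; so $G=2$. In the other cases, a translation of order $2$ has two $3$-dimensional eigenspaces on $V$, so it is not symplectic. Thus if $G\ne G'$, then $C$ is smooth and $G$ contains an element $g$ of order $4$ or $6$ with a power equal to one of our inversions. We may take $o$ fixed by $g$.

Each square root $L$ of $\cO_C(1)$ identifies $V$ with $\Sym^2H^0(L)$. The resulting symmetric determinant $D_L$ lies in $I$, determines $L$, and is not stable. If $g$ has order $6$, the symplectic condition forces the eigenvalue of $F$ to be $\eta^{10}$, so $F$ is proportional to $D_{\cO(3o)}$. If $g$ has order $4$, it fixes two roots $L$, and these give both eigenlines in $I$. Either way $F$ is not stable, which proves the claim.

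Finally, on $H^0(\cO(3o))$ the inversions act, in suitable coordinates and up to scalars, by transpositions with cube roots of unity as entries. Hence $\Gamma$ fixes the Fermat form in the six monomial coordinates of $\Sym^2H^0(\cO(3o))$.
\end{proof}

\section{Closed orbits with infinite stabilizer}\label{s4}
By Harrison's theorem, the stabilizer of $F_\zeta$ is $H_\zeta=T:(3^2:4)$, where $3^2:4=\langle\rho,\sigma\rangle$ is the group of even permutations fixing $F_\zeta$. The determinant $F_\omega$ of a symmetric $3\times3$ matrix has stabilizer $H_\omega=\SL_3$, acting on $V=\Sym^2\CC^3$. Both forms are polystable \cite[\S4]{Laz09}. The slice at $F_\omega$ is the space of ternary sextics \cite{Laz10}.

The monomial matrices of $\SL_3$ form a group $H_\tau=T_\omega:S_3$. Here $T_\omega$ multiplies $x_i$ by $t_i$ and $y_i$ by $t_i^{-2}$, with $t_1t_2t_3=1$, and $S_3$ permutes the indices. Note that $H_\tau\subset H_\zeta$.

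\begin{prop}\label{closed}
Theorem \ref{poly}(2) holds. Except in the cases $\chi$ and $\omega$, the group $H=\Gamma_F$ is conjugate to a subgroup of $H_\zeta$.
\end{prop}
\begin{proof}
We may replace $F$ by any form in its orbit closure. We first treat forms fixed by $T_\omega$, and then the four types of Theorem \ref{laza}(3).

\emph{Forms fixed by $T_\omega$.} Here $F=\sum c_ix_i^2y_i+ax_1x_2x_3+by_1y_2y_3$. If some $c_i$ vanishes, $F$ degenerates under $T$ to $F_\zeta$. Otherwise we may take all $c_i=1$. Then $T_\omega$ is a maximal torus of $H$, with normalizer $H_\tau$. If $H\ne H_\tau$, its root system is $A_2$, and the weights give $V=\Sym^2\CC^3$. So $F$ is $F_\omega$.

\emph{Type $\delta$.} Here $F=x_1x_2x_3+f(y_1,y_2,y_3)$. If $f$ is singular, $F$ degenerates to $F_\zeta$. Otherwise put $f$ in Hesse form. A matrix fixing $f$ acts on the regular differential of $V(f)$ by its determinant. Those of determinant $\pm1$ therefore form the monomial group $3^{1+2}:2$, which fixes $y_1y_2y_3$. This gives the stated group, inside $H_\zeta$.

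\emph{Type $\alpha$.} Here $F=z_1Q_1+z_2Q_2$, with quadrics $Q_i$ in $u_1,\dots,u_4$. If $E=V(Q_1,Q_2)$ is not a smooth curve, we may assume that $u_1$ occurs only in a term $u_1u_2$ of $Q_1$. Then $F$ degenerates to $z_1u_1u_2+z_2q(u_3,u_4)$, which is $F_\zeta$.

If $E$ is smooth, its Heisenberg normal form gives $F=F_\zeta+\kappa v_0$. A matrix fixing $F$ and commuting with $\lambda_\alpha$ acts on the regular differential of $E$ by its determinant. So the centralizer of $\lambda_\alpha$ in $H$ is the theta group $\CC^*.E[4]$, which lies in $H_\zeta$. It follows that $\lambda_\alpha$ is a maximal torus of $H$. Its weights are not symmetric under a change of sign, so this centralizer is all of $H$.

\emph{Type $\gamma$.} Here $F=xq(z_1,z_2,z_3)+\sum M_{ij}z_iq_j(y_1,y_2)$, where the $q_j$ are binary quadrics, orthonormal for the discriminant. If $q$ does not involve $z_3$, then $F$ degenerates to $xq+z_3q'(y_1,y_2)$, which is $F_\zeta$. So let $q=\sum z_i^2$. Degenerating under $\SO_3\times\SO_3$, we may assume $M=\diag(m_1,m_2,m_3)$.

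If two of the $m_i^2$ agree, $F$ is fixed by a conjugate of $T_\omega$. Otherwise the stabilizer of $M$ in $\SO_3\times\SO_3$ is the diagonal $2^2$. The centralizer of $\lambda_\gamma$ in $H$ is then $\CC^*\cdot Q_8\subset\GL_2\subset\SL_3$. As before, this is all of $H$. It is conjugate into $H_\tau$.

\emph{Type $\beta$.} Here
\[
F=ax_1^2y_1+bx_2^2y_2+y_1y_2l_1+x_1x_2l_2+f,
\]
where $l_1,l_2,f$ are forms in $x_3,y_3$. If $l_1=0$ the form is unstable, and if $ab=0$ it degenerates to $F_\zeta$. So take $a=b=1$ and $l_1=y_3$. The centralizer of $\lambda_\beta$ in $H$ is reductive and preserves $\CC y_3$. We may choose $x_3$ so that it also preserves $\CC x_3$, and then it lies in $T_\omega$.

The monomial $x_3^3$ has weight $t_3^3$, and the other monomials have weights $1$, $t_3^{-3}$ or $t_3^{-6}$. If $x_3^3$ does not occur, $F$ degenerates to a form fixed by $T_\omega$. Otherwise the centralizer is $\mu_3\times\lambda_\beta$. Then either $H=\mu_3\times(\lambda_\beta:\langle\iota\rangle)\subset H_\tau$, or the identity component of $H$ is simple of rank $1$.

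In the latter case $V$ is $\Sym^2\CC^2\oplus\CC^2\oplus\CC$ or $\Sym^4\CC^2\oplus\CC$. For the first module, $\lambda_\gamma$ degenerates $F$ to a form fixed by a torus of rank $2$, which is impossible. For the second, $F=J+cxq+c'x^3$ with $q$ the invariant quadric, and $H=\mu_3\times\PGL_2$. This is case $\chi$.

The groups $\alpha,\dots,\delta$ occur for the general forms of these types. The groups $\tau$ and $\chi$ occur in the slice at $F_\omega$, for the closed orbits of $(xyz)^2$ and of the cube of a smooth conic.
\end{proof}

\section{The strictly semistable case}\label{s5}

\begin{prop}\label{semi}
If $F$ is semistable and $\Gamma=\Gamma_F$ is finite, then $G=\Gamma/\mu_3$ is admissible.
\end{prop}

The proof occupies this section. By Section \ref{s3} we may assume that $F$ is not stable.

\subsection{Reduction to one slice}
Let $F_0$ be a polystable form in the orbit closure of $F$. Its stabilizer $H$ is infinite. Up to conjugacy $\Gamma=H_v$, where $v\ne0$ lies in the slice and has $0$ in its orbit closure. By Theorem \ref{kempf}, in the cases $\chi$ and $\omega$ the group $\Gamma$ commutes with a one-parameter subgroup destabilizing $v$.

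In case $\chi$ this gives $G\subset\lambda_\beta(\CC^*)$. The weights of $\lambda_\beta$ on $W$ have absolute value at most $6$, so $G$ is small.

In case $\omega$, suppose first that $\Gamma\subset\SL_3$ is abelian. It fixes two sextic monomials with independent weights. The index of their span in the root lattice is a determinant, so it is largest for $x^6,y^6$, where it is $12$. Thus $G$ is small. If $\Gamma$ is not abelian, the one-parameter subgroup is $\pm(1,1,-2)$. Then
\[
v=g_6+zg_5\qquad\text{or}\qquad v=z^3g_3+z^4g_2+cz^6,
\]
with semi-invariant binary forms $g_i$. Finiteness forces $g_5\neq0$, respectively $g_3\ne0$. Hence $G$ acts faithfully on $\PP^1$ without a fixed point, preserving a divisor of degree $5$ or $3$. So $G$ is $S_3$ or $D_{10}$.

In the remaining cases we may assume $H\subset H_\zeta$. By Theorem \ref{luna}, all forms in $W^H$ near $F_0$ are polystable with stabilizer $H$. Such forms are therefore dense in $W^H$, and they accumulate at $F_\zeta$. Their slices are isomorphic $H$-modules, being equal to $W-\mathfrak{gl}(V)+\mathrm{Lie}\,H$. Hence $\Gamma$ is the stabilizer of forms arbitrarily close to $F_\zeta$.

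\subsection{The slice at $F_\zeta$}
This slice $N$ is spanned by the $24$ monomials $x_i^3$, $y_j^3$, $x_i^2y_j$, $y_j^2x_i$. Let $a_i,b_j$ be the weights of $T$ on $x_i,y_j$, so that $\sum a_i=\sum b_j=0$. Let $v\in N$ have finite stabilizer $\Gamma\subset H_\zeta$, and let $\Sigma$ be its set of monomials. Their weights have rank $4$, and their common kernel is $A=\Gamma\cap T$. Let $P=\Gamma/A\subset3^2:4$.

\begin{lem}\label{torus}
The group $A/\mu_3$ is small, or equal to $15$ or $3\times6$, or else $A=T[3]$.
\end{lem}
\begin{proof}
Choose four monomials of $\Sigma$ with independent weights. We bound the index $n$ of their span, which $|A|$ divides.

Suppose none is a cube. Regard the $a_i$ and the $b_j$ as unit vectors in two orthogonal planes. Hadamard's inequality gives $n\le25\cdot\frac43<36$. If exactly one is a cube, say $x_1^3$, work modulo $a_1$ and give $a_2$ length $1$. This gives $n/3\le5^{3/2}\cdot\frac2{\sqrt3}<13$. With two cubes, $n/9$ is a $2\times2$ determinant of absolute value at most $5$. With three cubes, $A$ embeds in $3^3\times2$. With four cubes, $A\subset T[3]$.
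\end{proof}

If $Tv$ is closed, then $F_\zeta+\varepsilon v$ is stable and we are done. Otherwise the cocharacters of $T$ that are nonnegative on $\Sigma$ form a nonzero pointed cone, so $P$ fixes a nonzero cocharacter. Up to conjugacy, $P$ is then one of
\[
1,\qquad\langle\iota\rangle,\qquad\langle\sigma\rangle,\qquad\langle\rho\rangle,\qquad\langle\rho,\iota\rangle.
\]
We use $T$ to normalize coefficients without comment.

If $\Sigma$ consists of cubes, there are four or five of them, and $G=3^3:4$ or $3^3:S_3$. From now on suppose that it does not. Then $A\ne T[3]$, so Lemma \ref{torus} settles the case $P=1$.

\subsubsection*{The case $P=\langle\iota\rangle$}
The weight lattice is a free $\ZZ[\iota]$-module on $a_1,b_1$. Setting $\iota=\pm1$ assigns to each monomial two vectors $u^\pm\in\ZZ^2$:
\[
\begin{array}{c|ccccc}
&x_1^3&x_3^2y_1&x_1^2y_3&x_1^2y_1&x_1^2y_2\\ \hline
u^+&(3,0)&(-4,1)&(2,-2)&(2,1)&(2,1)\\
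u^-&(3,0)&(0,1)&(2,0)&(2,1)&(2,-1)
\end{array}
\]
These monomials and their images under $x\leftrightarrow y$ represent all $\iota$-orbits of length $2$. The set $\Sigma$ contains two such orbits with $\det(u_1^-,u_2^-)\neq0$. The determinant of their four weights has absolute value $n=|\det(u_1^+,u_2^+)\det(u_1^-,u_2^-)|$. From the table, either $n\in\{9,12,15\}$ and $G$ is small, or up to symmetry we are in one of five cases.

(a) $x_1^3$ and $y_1^3$, with $n=81$. A monomial other than a cube forces some $a_i=b_j$ on $A$, and then $a_3=b_3$ by $\iota$-invariance. So $A/\mu_3\subset3^2$ is inverted by $\iota$, and $G\subset A_{3,3}$.

(b) $x_1^3$ and one of $y_1^2x_3$, $y_1^2x_1$, with $n=36$. The kernel of the four weights is $\mu_6^2$, with $\iota$ interchanging the factors. So $G\subset3:D_8$.

(c) $x_1^2y_3$ and $y_1^2x_1$, with $n=24$. The kernel is cyclic and $\iota$ acts on it by $-5$. So $G\subset\mathrm{QD}_{16}$.

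(d) $x_1^2y_3$ and $y_1^2x_3$, with $n=0$. These terms give $\kappa v_0$, and their kernel is
\[
\{\diag(t,tu^2,t^{-2}u^2,tu,tu^{-1},t^{-2}): u^4=1\}.
\]
All other monomials have degree $\pm3$ or $-6$ in $t$. So $G$ is small unless $|A|=24$ and $v=\kappa v_0+c(x_3,y_3)$. Then $\iota$ fixes $v$, and up to symmetry $A$ is defined by $t^6=1$. Let $e$ and $g$ correspond to $(t,u)=(-1,1)$ and $(1,i)$. We have $\iota g\iota=eg$, so $G=\langle e,\iota\rangle:\langle g\rangle=2^2:4$.

(e) $x_1^2y_1$ and $x_1^2y_2$, with $n=0$. The kernel is $\{\diag(t,\epsilon t,\epsilon t^{-2},t^{-2},t^{-2},t^4):\epsilon=\pm1\}$. The monomial $y_3^3$ has degree $12$ in $t$, and all others have degree at most $9$ in absolute value. So $G$ is small unless $y_3^3\in\Sigma$ and $A$ is defined by $t^{12}=1$. If a lift of $\iota$ has square with parameter $t$, then it multiplies $y_3$ by $t^2$. Hence $t^6=1$, and the lift can be corrected to an involution. Thus $G=4\circ D_8$.

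In (a)--(c), all proper subgroups of the bounding group are small.

\subsubsection*{The case $P=\langle\sigma\rangle$}
If $x_1^3\in\Sigma$, then $G\subset3^2:4$ as in (a), and $G=4$ or $3^2:4$. If $\Sigma$ contains $x_3^2y_1$, $x_1^2y_1$ or $x_1^2y_2$, then $|A|$ divides $15$ and $\sigma$ fixes no element of order $5$ in $A$. So $G$ is $4$, $Q_{20}$ or $\mathrm{Hol}(5)$.

Otherwise $v=\kappa v_0+c(x_3,y_3)$. In the notation of (d), $A$ is defined by $t^6=u^2=1$. So $A/\mu_3=2^2$, and $\sigma$ interchanges two generators. Let $g\in\Gamma$ lift $\sigma$. Then $g^2$ acts on $x_3,y_3$ by a scalar $s$, with $s^3=1$ since $c\ne0$. As $\det g=1$, the element $g^4$ is the scalar $s^{-1}$. Thus $G=2^2:4$.

\subsubsection*{The cases with $\rho\in P$}
Let $\Gamma_0$ be the preimage of $\langle\rho\rangle$. It acts on $x_i$ by a character $\chi_i$. Write
\[
v=\sum_i(c_ix_i^3+x_i^2L_i+x_iQ_i)+C,
\]
where $L_i,Q_i,C$ are forms in the $y_j$. Each of them is zero or involves all three $y_j$. Some $L_i$ or $Q_i$ is nonzero, and at least two of the $x_i$ occur. Let $A'\subset A$ be the subgroup fixing the $y_j$. The order of $\chi_i$ on $A'$ divides $1$, $2$ or $3$ if $Q_i$, $L_i$ or $c_i$ is nonzero, respectively. If $\iota\in P$, then $x_1$ and $x_2$ both occur, in the same way.

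Suppose that $C\ne0$ or some $L_i\neq0$. Then $A=\mu_3\times A'$, with $A'$ a subgroup of $2^2$ or of $6$. The group $\Gamma_0$ is abelian and acts on the $y_j$ with exponent $3$, so its exponent divides $6$. Hence $\Gamma_0/\mu_3=3\times A'$ is small or $3\times6$. If $\iota\in P$ and $G$ is not small, then either $A'=2^2$, or $A'=3$ with $\chi_3$ trivial on it. Accordingly $G=3:D_8$ or $A_{3,3}$.

Suppose that $C$ and all $L_i$ vanish. Then $A=\mu_3\times2^2\times A'$, where $2^2$ changes signs of the $y_j$ and $|A'|$ divides $3$. All $\chi_i$ have order dividing $3$, so $\Gamma_0/\mu_3=A'\times A_4$. If $\iota\in P$, it inverts $A'$. Thus $G$ is $A_4$, $3\times A_4$, $S_4$ or $A_{4,3}$. This proves Proposition \ref{semi}. \qed

\section{The unstable case}\label{s6}

\begin{prop}\label{unst}
If $F$ is unstable and $\Gamma=\Gamma_F$ is finite, then $G=\Gamma/\mu_3$ is admissible.
\end{prop}

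Choose $\lambda$ as in Theorem \ref{kempf}. Decompose $V$ into irreducible $\Gamma$-modules, called \emph{blocks}, each inside an eigenspace of $\lambda$. The multihomogeneous components of $F$ are $\Gamma$-invariant. We refer to them by their \emph{types}, such as $B^2z$. The weights of the six coordinates sum to zero, and every type that occurs has positive weight. No type $Bzz'$ with $\dim B>1$ occurs. In this section, (a), (b), (c) denote the three cases of Lemma \ref{inf}, none of which may hold.

\subsection{Abelian groups}
Suppose all blocks have dimension $1$.

If $\Gamma$ fixes a squarefree monomial, it also fixes the complementary one, so $\Gamma\subset T$. Forms with finite stabilizer are dense in $W^\Gamma$. By Theorem \ref{luna}, some vector in $N^\Gamma$ has finite stabilizer. Lemma \ref{torus} then shows that $G$ is admissible unless $\Gamma=T[3]$. In that case $F=f(x)+f'(y)$, where each summand is a combination of three cubes and the product of the variables. Finiteness forces each summand to contain at least two cubes. After scaling, $F$ is fixed by a product of two transpositions, a contradiction.

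So assume that no squarefree monomial is fixed. For each character $w$ of $\Gamma$ in $V$, let $F_w$ be the sum of the terms $x_i^2x_j$ of $F$ with $x_i\in V_w$. Call $V_w$ a \emph{root} if $F_w=0$. The torus acting by scalars on the eigenspaces shows, by (c), that there is at most one root. If $V_w$ is not a root and $\dim V_w>1$, our assumption forces $3w=0$ and $\dim V_w=2$.

Suppose there is a root of dimension greater than $1$. It occurs in $F$ through $\sum_{i=1}^kx_i^2l_i$, with the $l_i$ spanning it. By (c), the $l_i$ are not all proportional to members of one basis. So the root has dimension $2$ and $k\geq3$. If $k=4$, then $\lambda_\alpha$ fixes $F$. So $k=3$, and the sixth variable $u$ occurs as $u^3$ or $u^2x_i$. Either way $|G|\le4$.

In the remaining cases we use a directed graph on the six variables, as is usual for diagonal automorphisms (compare \cite{Fu}). Draw a $2$-cycle on each $2$-dimensional eigenspace. From every other variable $x_i$ except the root, draw one arrow $x_i\to x_j$ such that $x_i^2x_j$ occurs in $F$. The group $\Gamma$ fixes the monomials $x_i^2x_j$ of all arrows. On the components without a root, the diagonal matrices fixing these monomials form a group of order
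\[
D=2^{m}\prod_{\text{cycles}}\bigl(2^{k}-(-1)^{k}\bigr),
\]
where $k$ is the length of a cycle and $m$ counts the vertices of these components outside the cycles.

\emph{There is a root.} Its component is a tree with $n\geq2$ vertices, of which $n_k$ have depth $k$. Computing the determinant of the exponent vectors together with $(1,\dots,1)$ shows that $|\Gamma|$ divides $De$, where
\[
e=2^{n-1}\Bigl|\sum_{k\ge0}(-\tfrac12)^kn_k\Bigr|.
\]
If $e=0$, then $\Gamma$ is infinite. By (b), no two leaves have the same parent, and if $n_1=1$ there is no leaf of depth $2$. This leaves the following trees.
\[
\begin{array}{c|l|l}
n&(n_1,n_2,\dots)&e\\ \hline
2&(1)&1\\
4&(1,1,1),\ (2,1)&5,\ 2\\
5&(1,1,1,1),\ (2,1,1),\ (2,2)&11,\ 2,\ 8\\
6&(1,1,1,1,1),\ (1,1,2,1),\ (1,2,2),\ (2,1,1,1),\ (2,2,1),\ (3,2)&21,\ 18,\ 24,\ 6,\ 12,\ 0
\end{array}
\]
For $n=6,5,4$ we have $D=1$, $D=3$ and $D\in\{3,6,9\}$ respectively, so $G$ is small or $15$. For $n=2$ we have $D\le36$ unless there are three or four loops. Three loops give $G\subset3\times6$. With four loops, $G$ is not abelian by Lemma \ref{surf}.

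\emph{There is no root, but there is a $2$-cycle.} Write $D=3D'$. Then $|G|\le D'/d$, where $d$ is the number of values of the determinant on the diagonal group. If $m>0$, changing the sign of a leaf shows that $d$ is even. If $m=0$ or $D'>24$, some component has size prime to $3$, so $3$ divides $d$. For $m>0$ we have $D'\le54$, and for $m=0$ we have $D'\in\{9,15,27,81\}$. Hence $G$ is small unless $D'=81$. In that case $F$ has four cubes as summands, and $\Gamma$ is not abelian.

\emph{There is no root and no $2$-cycle.} Each arrow is a monomial of $F$. We contradict instability by writing $(1,\dots,1)$ as a nonnegative combination of their exponents. That is, we solve $2p_j+\sum_{i\to j}p_i=1$ with all $p_j\ge0$.

Let $\beta_j=1-\sum p_i$, summed over the vertices $i\to j$ outside the cycles. Outside the cycles we must take $p_j=\beta_j/2$. Inductively $0\le\beta_j\le1$. This is clear if the sum has at most two terms. If it has three, the branches have sizes $1,2,2$ by (b), and $\beta_j=0$.

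On a cycle of length $k$, the value $p_j$ is a positive multiple of $\beta_j-\frac12\beta_{j-1}+\frac14\beta_{j-2}-\cdots$, with $k$ terms. This is nonnegative if $k=1$, or if all $\beta_j\geq\frac12$. The only other possibility is $k=3$ with $\beta=(\frac14,1,1)$, where the three sums are $0,\frac98,\frac9{16}$. So this case does not occur.

\subsection{Blocks of dimensions $2,1,1,1,1$}
Let $B=\langle x,y\rangle$ have weight $b$, and let $z_i$ have weight $r_i$. We have
\[
F=c(x,y)+\sum z_iq_i(x,y)+f(z_1,\dots,z_4).
\]

\subsubsection*{The case $c\ne0$}
Since $B$ is irreducible, we can write $F=x^3+y^3+xy\,l(z)+f(z)$. Let $E\subset\GL_4$ be the group of matrices of determinant $\pm1$ fixing $l$ and $f$. Then
\[
G=\{(g,h)\in S_3\times E:\mathrm{sgn}\,g=\det h\}.
\]
The group $E$ is diagonal, and $E_0=E\cap\SL_4$ has index $2$ in it. We show that $|E_0|\in\{1,2,3,5\}$, so that $G$ is small, $3\times S_3$ or $5\times S_3$. Note that if $E_0$ fixes two coordinates of an eigenbasis, it lies in a one-parameter subgroup with weights $0,\pm1$, and so $|E_0|\le3$.

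Order the weights as $r_1\ge\dots\ge r_4$. Their sum is $-2b<0$. By (b), $f$ has no linear factor. Hence $r_2>0$ and $r_1+r_3+r_4<0$, so that
\[
f=z_4q(z_1,z_2)+f'(z_1,z_2,z_3).
\]

\emph{Suppose $q=0$.} Then $z_4$ occurs in $l$, so $r_1+r_2+r_3<0$. Thus $f'$ is an irreducible unstable plane cubic, that is, cuspidal. Its stabilizer in $\SL_3$ has order $3$, so $|E_0|\le3$.

\emph{Suppose $q$ has rank $2$.} Then $r_1+r_2+r_4>0$, so $2b+r_3<0$. Thus $f=z_4q+z_3^2l'+z_3q'+c'$, where $l',q',c'$, and also $l$, are forms in $z_1,z_2$. The determinant condition shows that $E$ acts on $z_3$ by signs, so it fixes $l'$. By (c), one of $l,l'$ is nonzero; call it $m$. If $m$ divides $q$, then $E_0$ fixes $m$ and $z_3$. Otherwise the similitudes of $q$ fixing $m$ form a group of order $2$, which fixes $q$. Then $|E|\le4$.

\emph{Suppose $q=m^2\neq0$.} Extend $m$ to an eigenbasis $m,u,v$ of $\langle z_1,z_2,z_3\rangle$. Then $f=z_4m^2+mQ(m,u,v)+c'(u,v)$ with $c'\ne0$. The group $E_0$ acts faithfully on $\langle u,v\rangle$, and it acts on $m$ by the determinant of this action. There are three possibilities.
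\begin{itemize}
\item $c'$ has distinct roots. Then $E_0$ is an abelian subgroup of $\mu_3\times S_3$. If $|E_0|>3$, it contains the scalars $\mu_3$. This forces $l=0$ and $Q\in\CC m^2$. But then $E$ contains $S_3$, which is not abelian.
\item $c'=u^2v$. Then $E_0$ lies in the one-parameter subgroup with weights $1,-2,-1,2$ on $u,v,m,z_4$. All possible monomials of $F$ have weight at most $5$ in absolute value, so $|E_0|\le5$. Order $4$ would force $l=0$ and $f=(z_4+\kappa v)m^2+u^2v$, contrary to (c).
\item $c'=v^3$. By (b), $l$ involves $u$ or $z_4$. If $E$ fixes $u$, then $|E_0|\le3$. If it fixes $z_4$, it acts on $m$ by signs, so $|E_0|$ divides $6$. If $|E_0|=6$, then $u$ has a character of order $6$, and it can occur only in $muv$. But $E$ acts on $muv$ by the determinant, which is nontrivial. This contradicts (a).
\end{itemize}

\subsubsection*{The case $c=0$}
By (b), the semi-invariant quadrics $q_i$ span a space of dimension $k\geq2$. So $\Gamma$ acts on $\PP(B)$ through $2^2$. The three semi-invariant quadrics have characters $\det_B\cdot\epsilon_i$, where the $\epsilon_i$ are the nontrivial characters of $2^2$. Changing the eigenbasis, we write $F=\sum_{i\le k}z_iq_i+f$.

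If $k=3$, then $\Gamma\subset\CC^*\cdot Q_8\subset\GL(B)$, and $z_4$ has character $\det_B^2$. A scalar $t$ acts on the monomials of $f$ by $t^{-6}$, $1$, $t^6$ or $t^{12}$. So $G$ is small unless $z_4^3$ occurs. In that case $\det_B^6=1$ and $G\subset4\circ D_8$.

If $k=2$, the characters show that $z_1z_3z_4$ and $z_2z_3z_4$ are not invariant. The kernel of $\Gamma\to2^2$ acts in the same way on $z_1$ and $z_2$. Its image $Z$ on $\langle z_1,z_3,z_4\rangle$ lies in $\SL_3$, and $|G|=8|Z|/3$. By finiteness, $Z$ fixes two cubic monomials with independent weights. So $Z$ is $\mu_3$, $\mu_3^2$ or $\mu_3\times\mu_2$, and we exclude the last two.

If $Z=\mu_3^2$, then $f=c'(z_1,z_2)+z_3^3+z_4^3$. Interchanging $z_3,z_4$, together with a reflection of $B$ fixing $q_1,q_2$, gives an element of $\Gamma$ which does not preserve the blocks.

If $\diag(1,-1,-1)\in Z$, then $f=c'(z_1,z_2)+l_3z_3^2+l_4z_4^2$, with each $l_j$ a multiple of $z_1$ or $z_2$. The product $l_3l_4$ has character $\det_B^{-2}$. So $l_3,l_4$ are proportional, contrary to (b).

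The remaining case is, up to symmetry, $\diag(-1,1,-1)\in Z$. Then $z_3$ divides $f$. By (a) and (c), $f$ contains $z_3z_4^2$ and some $z_3z_iz_j$ with $i,j\le2$. The four $z_i$ have distinct characters, so they are still eigenvectors of $\lambda$. If $r_1\geq r_2$, then $2b+r_2$, $r_1+\frac12r_3$ and $r_4+\frac12r_3$ are positive with sum zero. This is a contradiction.

\subsection{Blocks of dimensions $2,2,1,1$}
Let the blocks be $B,C,z_1,z_2$, with weights $b,c,r_1,r_2$.

\subsubsection*{The type $B^2C$ or $BC^2$ occurs}
Say $B^2C$ occurs. Then $\Sym^2B$ is the sum of $C^*$ and a line $\CC xy$, and this component is $x^2u+y^2v$. The diagonal matrices form a subgroup $\Gamma_0$ of index $2$. Write its characters on $x,y$ as $a$ and $a-\theta$. Since $C$ is irreducible, $2\theta\neq0$.

Give $x,y,u,v,z_1,z_2$ the degrees $1,-1,-2,2,0,0$. By finiteness, $F$ contains a monomial of degree $k\ne0$. Comparing it with its conjugate under $\Gamma/\Gamma_0$ gives $k\theta=0$, so $|k|\geq3$. The monomial $x^2v$ is not invariant. Hence $F$ contains one of
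\[
x^3,\qquad u^2x,\qquad u^3,\qquad u^2y,\qquad xvz_i,\qquad u^2z_i.
\]

In the first four cases, the image of $G$ in $\PGL(B\oplus C)$ lies in $S_3$, $S_3$, $3:D_8$ and $D_{10}$ respectively. A nontrivial element of the kernel has the form $\diag(1,1,1,1,t,t^{-1})$. It forces $F=f(x,y,u,v)+z_1^3+z_2^3$. Then $b+c<0<2b+c$, so $f\in(x,y)^2$, contrary to (c). So $G$ is small or $3:D_8$.

In the fifth case, the characters of $\Gamma_0$ are generated by $a$ and $\theta$, with $3\theta=0$. The coefficients of $a$ in the six characters are $1,1,-2,-2,1,1$. Some monomial of $F$ has a nonzero coefficient of $a$, of absolute value at most $6$. So $|\Gamma_0|\le18$ and $G$ is small.

In the last case, take $i=1$. Then $4\theta=0$, and $z_1,z_2$ have characters $4a$ and $-2a-\theta$. The types $B^2z_2$ and $z_1z_2^2$ are not invariant. So $z_2$ occurs in a monomial whose coefficient of $a$ is $\pm3$ or $\pm6$. Thus $G$ is small unless $|\Gamma_0|=24$, with a relation $6a=j\theta$. Invariance under $(a,\theta)\mapsto(a-\theta,-\theta)$ forces $j$ to be odd. If $\theta=6a$, then $\Gamma_0$ is cyclic, $\Gamma/\Gamma_0$ acts on it by $-5$, and $G=\mathrm{QD}_{16}$. If $\theta=-6a$, the invariant forms are $x^2u+y^2v+u^2l(z)+v^2l'(z)$, up to scaling. These satisfy (a) or (b).

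\subsubsection*{Neither type occurs}
Take $b\geq c$ and $r_1\ge r_2$. Then $BCz_2$ and $C^2z_2$ do not occur, so $C^3$ occurs by (b). Hence $c>0$ and $r_1+r_2<0$. Also $C=\gamma\otimes R$, where $\gamma^3=1$ and $R$ is the reflection representation of a quotient $S_3$. Let $\chi_i$ be the character of $z_i$. The variable $z_2$ occurs in $z_1^2z_2$ or in $B^2z_2$.

If $BCz_1$ occurs, then $B\cong C^*\otimes\chi_1^{-1}$, and the determinant gives $\chi_1=\chi_2$. Either occurrence of $z_2$ gives $\chi_1^3=1$. So $G\subset3\times S_3$.

Suppose that $BCz_1$ does not occur. If $B^2z_2$ occurs, then $2c+r_1<0$, and $F$ has the shape in (c). So it does not, and $B^3$ occurs by (b). Up to a change of $z_2$,
\[
F=x^3+y^3+u^3+v^3+z_1(\kappa xy+\kappa'uv)+z_1^2z_2.
\]
If $\kappa=\kappa'=0$, Lemma \ref{surf} applies. Otherwise we may assume $\kappa'\neq0$, so $\chi_1=\gamma$. Writing $B=\gamma'\otimes R'$, the determinant gives $\gamma'=\gamma$ and $\det R=\det R'$. Thus $G\subset A_{3,3}$.

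\subsection{Blocks of dimensions $2,2,2$}
Order the blocks $B,C,E$ by decreasing weight. The block $E$ can occur only in $B^2E$, and this component is $x^2u+y^2v$ as above. The components $B^3$ and $B^2C$ lie in the ideal $(x^2,y^2)$, so an equivariant change of $u,v$ removes them. By (c), $BC^2$ occurs. This component is $xp^2+yq^2$ for a basis $p,q$ of $C$. By (b), $C^3$ occurs, and it is a combination of $p^3$ and $q^3$. An element interchanging $\CC p$ and $\CC q$ then has determinant $-s$ on $C$, with $s^3=1$. Its determinant on $V$ is $(-s)(-s^{-2})(-s^4)=-1$. So this case does not occur.

\subsection{A block of dimension $3$}
Call this block $A$, and its weight $a$.

\subsubsection*{Dimensions $3,3$}
We may take $a>0$, so $F=f(x)+\sum y_iq_i(x)$. The group $G$ acts faithfully on $\PP(A)$, preserving the net of conics $\mathcal N=\langle q_1,q_2,q_3\rangle$. If $\mathcal N$ has base points, they span the plane, so $\mathcal N=\langle x_1x_2,x_2x_3,x_3x_1\rangle$. A linear syzygy then gives a unipotent subgroup of $\Gamma$. If $\mathcal N$ contains a square, irreducibility gives $\mathcal N=\langle x_1^2,x_2^2,x_3^2\rangle$, and a conjugate of $T_\omega$ fixes $F$. So neither happens.

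Requiring the partials of a ternary cubic to lie in $\mathcal N$ imposes $9$ linear conditions, so there is a solution $h\neq0$. A singular solution would have dependent partials. It would be a cone, and $\mathcal N$ would contain a square. So all solutions are smooth, and $h$ is unique up to a scalar. It is not the Fermat cubic. Hence $G\subset\Aut(\PP^2,V(h))\subset3^2:4$. All subgroups of this group are admissible.

\subsubsection*{Dimensions $3,2,1$}
Let $B,z$ be the other blocks, of weights $b,r$. The variable $z$ occurs in $A^2z$, $B^2z$ or $z^3$.

If $A^2B$ occurs, then $\Gamma$ preserves a pencil of conics. By irreducibility its base locus consists of four points in general position, so $\Gamma$ acts on $\PP(A)$ through $A_4$ or $S_4$. The kernel acts on $A,B,z$ by $t,t^{-2},t$. Any occurrence of $z$ gives $t^3=1$. So $G=A_4$ or $S_4$.

If $AB^2$ occurs but $A^2B$ does not, then $\Sym^2B$ is irreducible, so $B^3$ and $B^2z$ do not occur. Also $2a+r<0$. So $z^3$ occurs, and $A^2z$ and $A^3$ do not. Then $\SL_2$ fixes $F$, which is impossible.

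If neither occurs, then $A^3$ and $B^3$ occur by (b). So $a,b>0$, and any occurrence of $z$ contradicts $3a+2b+r=0$.

\subsubsection*{Dimensions $3,1,1,1$}
Write $F=f+\sum z_iq_i+c(z)$, with $f,q_i$ forms on $A$. If all $q_i$ vanish, then $f$ is smooth, by irreducibility and finiteness. The cubic $c$ is unstable, and irreducible by (b), hence cuspidal. So Lemma \ref{surf} applies, with a smooth cubic surface.

Otherwise $\Gamma$ preserves a smooth conic. By (b), there is also a semi-invariant cubic or a second semi-invariant quadric. So $\Gamma$ acts on $\PP(A)$ through $A_4$ or $S_4$. We show that the kernel $K$ is $\mu_3$.

Suppose that two $q_i$ are independent, so the image is $A_4$. Write $A=\psi\otimes R$, with $R$ the rotation representation. We may choose $\psi$ and the eigenbasis so that $q_1,q_2$ have characters $\psi^2\epsilon^{\pm1}$, where $\epsilon$ has order $3$. Then $z_3$ has character $\psi$, so $z_3^2z_1$ and $z_3^2z_2$ are not invariant. On every other monomial containing $z_3$, the group $K$ acts by $\psi^{\pm3}$. So $K=\mu_3$.

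Otherwise $F=f+z_1q+c(z)$ with $f\neq0$, so $a>0$. A nontrivial element of $K/\mu_3$ has the form $\diag(1,1,1,1,t,t^{-1})$. By (b), $t$ has order $3$. Hence the $z_i$ are eigenvectors of $\lambda$, and $c$ is a combination of cubes and $z_1z_2z_3$. The product has negative weight, so both $z_2^3$ and $z_3^3$ occur. Then $a$, $2a+r_1$, $r_2$, $r_3$ are positive with sum zero, a contradiction.

\subsection{A block of dimension at least $4$}
For dimensions $5,1$ and $4,2$, the weights and irreducibility force (a) or (b). So let the blocks be $A,z_1,z_2$, with $r_1\geq r_2$. The type $A^2z_2$ does not occur, so $A^3$ occurs by (b). Thus $r_1+r_2<0$, and up to a change of $z_2$,
\[
F=f+z_1q+z_1^2z_2 .
\]
The character of $z_1$ is $\det_A$, so $G\subset\Aut(V(f))$. By Theorem \ref{kempf}, the surface $V(f)$ is semistable. If it were singular, its singular points would span $\PP^3$. It would then be the Cayley cubic, whose automorphisms fix a point. Hence it is the Clebsch or the Fermat surface.

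The irreducible subgroups of $S_5$ are $\mathrm{Hol}(5)$, $A_5$ and $S_5$, which settles the first case. Let $f$ be the Fermat form. By Lemma \ref{surf} we may assume $q\ne0$. Let $E=G\cap3^3$, and let $P\subset S_4$ be the image of $G$, which is transitive. A group of order dividing $24$ has no irreducible representation of degree $4$, so $|G|\nmid24$ and $E\neq1$.

The monomials of $q$ form a $P$-invariant graph on four vertices, and $E$ acts on all of them by the same character. Since $E\neq1$, the graph has no loops and is not complete. So it is a $4$-cycle or a perfect matching. It follows that $P\subset D_8$ and $|E|\le9$. Therefore $E=3^2$, the graph is a matching, and $G$ is $3^2:4$, $S_{3,3}$ or $N_{72}$. This proves Proposition \ref{unst}. \qed

\section{Proof of Theorem \ref{main}}\label{s7}
By Propositions \ref{semi} and \ref{unst}, no other finite group occurs. The groups in (1) occur by \cite{LZ}. It remains to check the examples.

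In (2), Theorem \ref{luna} identifies $\Gamma_F$ with the stabilizer of $v$ in $H_\zeta$. We use the notation of Section \ref{s5}. For the first twelve entries, reading down the columns, no nontrivial element of $3^2:4$ preserves $\Sigma$. So $\Gamma_F=A$. Solving the four linear relations gives, in order,
\[
A=15,\ \ 3\times6,\ \ 21,\ \ 24,\ \ 3\times9,\ \ 30,\ \ 3\times12,\ \ 3\times15,\ \ 2\times12,\ \ 3^3,\ \ 6\times6,\ \ 3^2\times6.
\]
This determines $A/\mu_3$ except in the fifth case. There the diagonal matrix with exponents $\frac19(3,1,5,0,2,7)$ has order $9$ modulo $\mu_3$.

For the other eight entries, the even permutations preserving $\Sigma$ also fix $v$. They form the groups
\[
\langle\iota\rangle,\quad\langle\iota\rangle,\quad\langle\iota\rangle,\quad\langle\sigma\rangle,\quad\langle\iota\rangle,\quad\langle\rho\rangle,\quad\langle\sigma\rangle,\quad\langle\rho,\iota\rangle.
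\]
In the first, $A/\mu_3=2^2$ is centralized by $\iota$, which gives $2^3$. In the fourth, $A/\mu_3=5$ is inverted by $\sigma$, which gives $Q_{20}$. The other six groups were identified in Section \ref{s5}.

In (3), the last line follows from Lemma \ref{surf}, applied to the surfaces $V(x_3^3+f)$. For nodal $f$ we use Harrison's theorem and the fact that a nodal plane cubic has automorphism group $S_3$.

In the first three lines, remove the cubes from $F$ to obtain a form $h$. Its diagonal stabilizer is $\CC^*$, with weights
\[
(1,-2,4,-8,16),\qquad(1,-2,4,-5),\qquad(1,-2,4,-8).
\]
In each nonzero weight there are at most three forms $x_j\partial_ih$, and by inspection they are linearly independent. So this $\CC^*$ is the identity component of the stabilizer of $h$. Its weights are distinct and not symmetric under a change of sign, so it is the whole stabilizer. Its determinant is $t^{11}$, $t^{-2}$ and $t^{-5}$ respectively. By Harrison's theorem, $G=11$ in the first case. In the other two,
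\[
G=\{(g,t)\in S_3\times\CC^*:t^k=\mathrm{sgn}\,g\},\qquad k=2,\ 5.
\]
These groups are $Q_{12}$ and $5\times S_3$. \qed

\end{document}
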